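\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Su}{\mathrm{S}}

\title{On the majorization of inclusion probabilities\\ in rejective and successive sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Yu's theorem on sampling without replacement (\textit{Bernoulli} \textbf{18} (2012) 279--289), which settled a conjecture of H\'ajek. The theorem says that the inclusion probabilities per draw decrease with the sample size in the majorization order, under both rejective and successive sampling, and that those of successive sampling majorize those of rejective sampling. All three comparisons are derived here from one counting identity, by exchanging a pair of units between two samples of equal size. The proof uses neither total positivity nor Newton's inequalities, and relies on no outside result.

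\medskip
\noindent\textit{Keywords:} conditional Poisson sampling; exchange argument; H\'ajek's conjecture; majorization; successive sampling
\end{abstract}

\section{Introduction and main result}\label{sec1}

Let units be drawn independently from a population $\{1,\ldots,N\}$ with positive probabilities $\alpha=(\alpha_1,\ldots,\alpha_N)$ summing to one. There are two classical ways to extract a sample of $n\le N$ distinct units from such draws. \textit{Rejective sampling}, also called conditional Poisson sampling, takes the first $n$ draws, conditioned on their being distinct. \textit{Successive sampling} takes the first $n$ distinct units to appear. See H\'ajek \cite{H64,H81} for background. We write $\pi^{\R}_i(n)$ and $\pi^{\Su}_i(n)$ for the probability that the sample contains unit $i$ under the two plans.

H\'ajek \cite{H81}, page 97, conjectured that the ratio of the largest coordinate to the smallest can only decrease on passing from $\alpha$ to $\pi^{\Su}(n)$, and again on passing from $\pi^{\Su}(n)$ to $\pi^{\R}(n)$. Milbrodt \cite{Mil} asked for the sharper statement
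\[
n\max_i\alpha_i\ge\max_i\pi^{\Su}_i(n)\ge\max_i\pi^{\R}_i(n),
\qquad
n\min_i\alpha_i\le\min_i\pi^{\Su}_i(n)\le\min_i\pi^{\R}_i(n),
\]
and proved the comparisons of each plan with $n\alpha$.

These are consequences of majorization. For $a,b\in\mathbb{R}^N$ with equal sums, $a\prec b$ means that, for every $k$, the $k$ largest coordinates of $a$ add up to no more than the $k$ largest coordinates of $b$; see Marshall and Olkin \cite{MO}. Kochar and Korwar \cite{KK} proved that $\pi^{\Su}(n)\prec n\alpha$. The conjectures of H\'ajek and Milbrodt were then settled by the following result.

\begin{theorem}[Yu \cite{Yu}]\label{thm1}
Put $p^{\R}(n)=\pi^{\R}(n)/n$ and $p^{\Su}(n)=\pi^{\Su}(n)/n$. Then
\begin{align}
(1/N,\ldots,1/N)&=p^{\R}(N)\prec\cdots\prec p^{\R}(2)\prec p^{\R}(1)=\alpha,\label{majR}\\
(1/N,\ldots,1/N)&=p^{\Su}(N)\prec\cdots\prec p^{\Su}(2)\prec p^{\Su}(1)=\alpha,\label{majS}
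\end{align}
and, for $1\le n\le N$,
\begin{equation}\label{majRS}
\pi^{\R}(n)\prec\pi^{\Su}(n).
\end{equation}
\end{theorem}

Yu's proof, the only one of the full theorem that we know of, has a separate method for each part. It derives (\ref{majR}) from Newton's inequalities and a monotone ratio criterion for majorization, and (\ref{majS}) by interchanging consecutive draws, following \cite{KK}. For (\ref{majRS}) it invokes the theorem that the multivariate likelihood ratio order implies the stochastic order (Karlin and Rinott \cite{KR}), a result that contains the FKG inequality. Those methods also yield information beyond Theorem~\ref{thm1}, some of which Yu uses to prove divergence inequalities. We are concerned only with the theorem itself.

In Section~\ref{sec2} we obtain all three parts from one lemma, which is proved by taking the row and column sums of a matrix. The lemma compares two samples of equal size by exchanging a unit of one for a unit of the other. For (\ref{majRS}) the samples are simply taken to be independent. For (\ref{majR}) and (\ref{majS}) we equalize the sizes by discarding a random unit of the larger sample, which preserves its inclusion probabilities per draw.

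Exchange arguments have a long history. For samples of size one, our lemma is the fact that the joint likelihood ratio order of Shanthikumar and Yao \cite{SY} implies stochastic ordering of the marginals. The interchange of two draws behind (\ref{majS}) is of the kind used in \cite{KK,Yu} and by Ben-Hamou, Peres and Salez \cite{BPS}. Ruetz and Schnass \cite{RS} bound matrices of inclusion probabilities using the fact that the joint probability of two independent rejective samples depends only on their intersection and symmetric difference; see also van den Berg and Jonasson \cite{BJ} for equal weights. The same cancellation appears in (\ref{pair}) below. Our contribution is the observation that, with a suitable weighting of the pairs, exchanges alone prove all of Theorem~\ref{thm1}, including H\'ajek's conjecture.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

Label the units so that $\alpha_1\ge\cdots\ge\alpha_N$. A \textit{sample} is a sequence $x=(x_1,\ldots,x_n)$ of distinct units, listed in the order drawn. In expressions such as $i\in x$ and $x\setminus y$ we regard samples as sets. Put
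\[
w(x)=\alpha_{x_1}\cdots\alpha_{x_n},\qquad r_l(x)=1-\alpha_{x_1}-\cdots-\alpha_{x_l},\quad 1\le l\le n.
\]
By definition, the probabilities of $x$ under rejective and successive sampling are, respectively,
\begin{equation}\label{laws}
c_n\,w(x)\qquad\text{and}\qquad\frac{w(x)}{r_1(x)\cdots r_{n-1}(x)},
\end{equation}
where $c_n$ is a normalizing constant.

Given $i<j$, let $x'$ denote $x$ with the labels $i$ and $j$ interchanged. If $x$ contains $i$ but not $j$, then
\begin{equation}\label{swap}
\alpha_j\,w(x)=\alpha_i\,w(x'),\qquad r_l(x)\le r_l(x'),\quad 1\le l\le n.
\end{equation}
Thus $x$ is at least as likely as $x'$ under either plan. Summing over such $x$, and adding the samples that contain both units, shows that $\pi^{\R}_i(n)\ge\pi^{\R}_j(n)$ and $\pi^{\Su}_i(n)\ge\pi^{\Su}_j(n)$. Each majorization in Theorem~\ref{thm1} therefore amounts to comparing the sums of the first $k$ coordinates, which is what the following lemma does. The equalities at the ends of (\ref{majR}) and (\ref{majS}) are immediate.

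\begin{lemma}\label{lem1}
Let $X$ and $Y$ be random samples of size $n$, and let $f(x,y)=\Pr(X=x,Y=y)$. Suppose that $f(x,y)\ge f(x',y')$ whenever
\begin{equation}\label{cond}
i<j,\qquad i\in x\setminus y,\qquad j\in y\setminus x.
\end{equation}
Then $\sum_{i\le k}\Pr(i\in X)\ge\sum_{i\le k}\Pr(i\in Y)$ for every $k$.
\end{lemma}

\begin{proof}
For any units $i$ and $j$, define
\[
t_{ij}=\sum_{(x,y):\ i\in x\setminus y,\ j\in y\setminus x}\frac{f(x,y)}{|x\setminus y|}.
\]
Since $|x\setminus y|=|y\setminus x|$, we have $\sum_j t_{ij}=\Pr(i\in X\setminus Y)$ and $\sum_j t_{ji}=\Pr(i\in Y\setminus X)$. Subtract, and sum over $i\le k$. The terms with $j\le k$ cancel, leaving
\begin{equation}\label{flow}
\sum_{i\le k}\bigl[\Pr(i\in X)-\Pr(i\in Y)\bigr]=\sum_{i\le k<j}(t_{ij}-t_{ji}).
\end{equation}
For $i<j$, the map $(x,y)\mapsto(x',y')$ is a bijection from the pairs counted in $t_{ij}$ to those counted in $t_{ji}$, and it preserves $|x\setminus y|$. Hence $t_{ij}\ge t_{ji}$ by hypothesis.
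\end{proof}

Under (\ref{cond}), both $x$ and $y'$ contain $i$ but not $j$. Applying (\ref{swap}) to each of them gives
\begin{equation}\label{pair}
w(x)w(y)=w(x')w(y'),\qquad r_l(x)\le r_l(x'),\qquad r_l(y)\ge r_l(y').
\end{equation}
It remains to choose $X$ and $Y$.

\begin{proof}[Proof of (\ref{majR})]
For $n<N$, let $X$ be a rejective sample of size $n$, and let $Y$ consist of the first $n$ entries of an independent rejective sample of size $n+1$. All orderings of a rejective sample are equally likely, so $\Pr(i\in Y)=n\,p^{\R}_i(n+1)$, while $\Pr(i\in X)=n\,p^{\R}_i(n)$. Summing over the discarded entry, we find
\[
f(x,y)=c_nc_{n+1}\,w(x)w(y)\,r_n(y).
\]
By (\ref{pair}), Lemma~\ref{lem1} applies, and $p^{\R}(n+1)\prec p^{\R}(n)$.
\end{proof}

\begin{proof}[Proof of (\ref{majS})]
For $n<N$, let $Z$ be a successive sample of size $n+1$. Form $X$ by deleting the last entry of $Z$, and form $Y$ by deleting instead the entry in an independent, uniformly chosen position. Then $\Pr(i\in X)=n\,p^{\Su}_i(n)$ and $\Pr(i\in Y)=n\,p^{\Su}_i(n+1)$.

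Under (\ref{cond}), the outcome $(x,y)$ can arise only by deleting $i$ from $Z=(x,j)$ to get $y$, and $(x',y')$ only by deleting $j$ from $Z=(x',i)$ to get $y'$. These two requirements differ only in the labels. So either both outcomes are impossible or, by (\ref{laws}) and (\ref{swap}),
\[
(n+1)f(x,y)=\frac{\alpha_j\,w(x)}{r_1(x)\cdots r_n(x)}
\ge\frac{\alpha_i\,w(x')}{r_1(x')\cdots r_n(x')}=(n+1)f(x',y').
\]
Lemma~\ref{lem1} gives $p^{\Su}(n+1)\prec p^{\Su}(n)$.
\end{proof}

\begin{proof}[Proof of (\ref{majRS})]
Let $X$ be a successive sample and $Y$ an independent rejective sample, both of size $n$. Then
\[
f(x,y)=\frac{c_n\,w(x)w(y)}{r_1(x)\cdots r_{n-1}(x)}.
\]
By (\ref{pair}), Lemma~\ref{lem1} applies, and $\pi^{\R}(n)\prec\pi^{\Su}(n)$.
\end{proof}

\begin{remark}
The proof also decides when equality holds. Suppose $\alpha_1>\alpha_N$ and $n<N$, and take $i=1$, $j=N$, $x=(1,\ldots,n)$ and $y=(2,\ldots,n,N)$. Then $f(x,y)>f(x',y')$ in each of the three proofs, provided $n\ge2$ in the last. Hence $t_{1N}>t_{N1}$, and (\ref{flow}) is positive for $1\le k<N$. Unless $\alpha$ is uniform, then, all $N-1$ partial sum inequalities are strict at every step of (\ref{majR}) and (\ref{majS}), and also in (\ref{majRS}) when $1<n<N$.
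\end{remark}

\end{document}
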